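\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\hk}{\mathscr H}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator*{\slim}{s-lim}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}

\begin{document}
\title[Wave operators for critical electromagnetic potentials]{Sharp $L^p$ and $W^{s,p}$ bounds for wave operators with scaling-critical electromagnetic potentials in all dimensions}
\author{Claude}
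\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the wave operators of
$$H=\Big(-i\nabla+\frac{A(x/|x|)}{|x|}\Big)^2+\frac{a(x/|x|)}{|x|^2}\ge0$$
on $\R^d$, $d\ge2$, for an arbitrary smooth transversal field $A$ and an arbitrary smooth real function $a$ on the sphere. We find all $p\in[1,\infty]$ for which they are bounded on $L^p$. We also prove Sobolev and weighted estimates in ranges that are optimal outside explicit exceptional cases. At the endpoints, the wave operators have restricted weak type at the upper critical exponent, and they have weak type $(1,1)$ if and only if $A$ is a pure gauge. Dispersive estimates for $H$ follow. For $d\ge3$, $L^p$ bounds were previously available for $A=0$ and constant $a$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Main results and applications}

\subsection{Background}
Let $H_0=-\Delta$ on $\R^d$, $d\ge2$, and let $H$ be self-adjoint on $L^2(\R^d)$. If the wave operators
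\[
W_\pm=\slim_{t\to\pm\infty}e^{itH}e^{-itH_0}
\]
exist and are unitary, then
\begin{equation}\label{intertwine}
F(H)=W_\pm F(H_0)W_\pm^*
\end{equation}
for bounded Borel functions $F$. Bounds for $W_\pm$ on $L^p$ therefore carry estimates for $H_0$ over to $H$. For short range potentials this theory goes back to Yajima \cite{Ya}; see \cite{BS} for structure formulas and \cite{CMY} for recent work on the endpoints.

We consider potentials that scale like the Laplacian. Write $x=r\omega$ with $\omega\in\Sp=\Sp^{d-1}$. Let $A$ be a smooth real tangent vector field on $\Sp$, identified with a $1$-form, and let $a\in C^\infty(\Sp;\R)$. Our only further assumption is
\begin{equation}\label{positive}
L_{A,a}:=(-i\nabla_{\Sp}+A)^2+a\ \ge\ -\mu_0^2,\qquad \mu_0=\tfrac{d-2}2 .
\end{equation}
It says that the operator
\[
\Big(-i\nabla+\frac{A(\omega)}r\Big)^2+\frac{a(\omega)}{r^2}=-\partial_r^2-\frac{d-1}r\partial_r+\frac{L_{A,a}}{r^2}
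\]
is nonnegative on $C_c^\infty(\R^d\setminus\{0\})$. We let $H$ be its Friedrichs extension and set
\[
\mu=(L_{0,0}+\mu_0^2)^{1/2},\quad \nu=(L_{A,a}+\mu_0^2)^{1/2},\quad \nu_0=\min\operatorname{spec}\nu,\quad \sigma=\mu_0-\nu_0 .
\]
The critical case $\nu_0=0$ is allowed.

Miao, Su and Zheng \cite{MSZ} treated $A=0$ with $a$ constant. They proved that the stationary wave operators and their adjoints are bounded on $L^p$ for
\begin{equation}\label{MSZrange}
\max\{0,\tfrac\sigma d\}<\tfrac1p<\min\{1,\tfrac{d-\sigma}d\},
\end{equation}
and they obtained $W^{s,p}$ bounds. Their proof uses the fact that $\mu$ and $\nu$ have the same eigenfunctions.

Fanelli, Su, Wang, Zhang and Zheng \cite{FSWZZ} constructed intertwining operators for nonconstant $a$ and fixed $A$ by matching eigenfunctions, and proved $L^p$ bounds for $d=2$. For $d\ge3$ they recover the constant case and leave the zonal case as a conjecture. The closest work to ours is that of D'Ancona, Gao and Zhang \cite{DGZ}. They proved that $W_\pm$ and $W_\pm^*$ are bounded on $L^p(\R^2)$, $1<p<\infty$, when the flux $\frac1{2\pi}\oint A$ is not in $\frac12\mathbb Z$. For the Aharonov--Bohm operator they also found the exact range of power weights and showed failure at $p=1,\infty$.

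We know of no earlier $L^p$ bound for $W_\pm$, $p\ne2$, for general $a$ or $A$ when $d\ge3$. We prove such bounds here, with no assumption of symmetry or smallness and no condition on the flux.

\subsection{Main results}
The operators $W_\pm$ exist and are unitary (Proposition \ref{exist}). An estimate for them on $L^p$ is understood on $L^2\cap L^p$. The optimality statements involve two conditions:
\begin{enumerate}
\item[(N1)] $\sigma\notin\{0,-1,-2,\dots\}$;
\item[(N2)] none of $\mu_0,\mu_0-2,\mu_0-4,\dots$ is an eigenvalue of $\nu$.
\end{enumerate}

\subsection*{Main result 1.}
\begin{theorem}[$L^p$-boundedness]\label{T1}
Let $d\ge2$ and assume \eqref{positive}.
\begin{enumerate}
\item Let $(A,a)\ne(0,0)$ and $1\le p\le\infty$. Then
\begin{align*}
W_\pm\text{ is bounded on }L^p(\R^d)&\iff \max\{0,\tfrac\sigma d\}<\tfrac1p<1,\\
W_\pm^*\text{ is bounded on }L^p(\R^d)&\iff 0<\tfrac1p<\min\{1,\tfrac{d-\sigma}d\}.
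\end{align*}
\item Let $1<p<\infty$ and $\alpha\in\R$. Then $\||x|^\alpha W_\pm f\|_p\lesssim\||x|^\alpha f\|_p$ holds if
\begin{equation}\label{wrange}
\sigma<\tfrac dp+\alpha<d.
\end{equation}
The left inequality in \eqref{wrange} is necessary under \textup{(N1)}, and the right one under \textup{(N2)}.
\end{enumerate}
\end{theorem}

\begin{remark}
The range \eqref{MSZrange} is the intersection of the two ranges in (1). For constant $a$, sufficiency of the separate ranges is implicit in the kernel bounds of \cite{MSZ}. On a single angular mode, \eqref{wrange} is the type of condition known from Hankel transplantation \cite{Stempak}. For the Aharonov--Bohm operator with nonintegral flux, (2) gives the range of \cite{DGZ}.

For $d=2$ we remove the flux restriction of \cite{DGZ}, but that paper allows coefficients of finite smoothness, which we do not consider. When (N1) or (N2) fails, we do not decide whether the corresponding inequality in \eqref{wrange} can be relaxed.
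\end{remark}

\subsection*{Proof sketch for Theorem \ref{T1}}
Since $W_+$ commutes with dilations, the Mellin transform turns it into an operator-valued multiplier $m(\tau)=E(\nu,\tau)E(\mu,\tau)^{-1}$, where $E$ is a quotient of Gamma functions. Formulas of this kind are known \cite{BDG,DR,Ri,DGZ}. The difficulty is that $\mu$ and $\nu$ do not commute, and each factor oscillates like a wave propagator on $\Sp$.

We never diagonalize $\nu$. Instead we write $m(\tau)$ as a double operator integral in the sense of Birman and Solomyak \cite{BiS}. This expresses it through the operators $e^{i\theta\nu}e^{-i\theta\mu}$, in which the oscillations cancel. As in Weinstein's averaging method \cite{We}, the periodicity of the geodesic flow controls these operators for large $\theta$. The outcome is that $m(\tau)$ is a pseudodifferential operator of order zero satisfying Mikhlin estimates in $\tau$. Weis's multiplier theorem \cite{Weis} then applies, and the poles of $m$ determine the range of exponents.

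\subsection*{Main result 2.}
Let $\dot W^{s,p}$ be the homogeneous Sobolev space with norm $\||D|^sf\|_p$, and let $W^{s,p}$ be the Bessel potential space.

\begin{theorem}[$W^{s,p}$-boundedness]\label{T2}
Let $d\ge2$, $1<p<\infty$, $s\in\R$, and assume \eqref{positive}.
\begin{enumerate}
\item $W_\pm$ is bounded on $\dot W^{s,p}$ if
\begin{equation}\label{srange}
\sigma<\tfrac dp-s<d.
\end{equation}
The left inequality is necessary under \textup{(N1)}, and the right one under \textup{(N2)}. If \eqref{srange} holds and $\frac dp>\sigma$, then $W_\pm$ is bounded on $W^{s,p}$.
\item $W_\pm^*$ is bounded on $\dot W^{s,p}$ if $0<\frac dp-s<d-\sigma$. If also $\frac dp<d-\sigma$, it is bounded on $W^{s,p}$.
\end{enumerate}
\end{theorem}

For constant $a<0$ this enlarges the ranges in \cite{MSZ}, where $W_\pm$ also requires $\frac dp<d-\sigma$ and $W^*_\pm$ also requires $\frac dp>\sigma$.

\subsection*{Main result 3.}
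We call $A$ a \emph{pure gauge} if $A=-i\bar g\nabla_\Sp g$ for some smooth $g:\Sp\to\mathbb C$ with $|g|=1$. For $d\ge3$ this means $dA=0$. For $d=2$ it means that the flux is an integer.

\begin{theorem}[Endpoint estimates]\label{T3}
Let $d\ge2$ and assume \eqref{positive}.
\begin{enumerate}
\item $W_\pm$ has weak type $(1,1)$ if and only if $A$ is a pure gauge.
\item $W_\pm^*$ has weak type $(1,1)$ if and only if $A$ is a pure gauge and $\sigma\le0$.
\item If $\sigma>0$ and $p_0=d/\sigma$, then $W_\pm:L^{p_0,1}\to L^{p_0,\infty}$ and $W_\pm^*:L^{p_0',1}\to L^{p_0',\infty}$ are bounded.
\end{enumerate}
\end{theorem}

In particular $W_\pm$ has weak type $(1,1)$ whenever $A=0$, and it does not for the Aharonov--Bohm operator with nonintegral flux. Theorem \ref{T3} appears to be new even for these two classical models.

\subsection*{Proof sketch for Theorem \ref{T3}}
If $A=0$, then $m-I$ has order $-1$. The extra decay lets us write it as a rapidly convergent sum of scalar Mikhlin multipliers times operators bounded on $L^1(\Sp)$. The poles contribute Hardy operators. Conversely, weak type $(1,1)$ forces $e^{i\pi\nu}e^{-i\pi\mu}$ to be bounded on $L^1(\Sp)$. The principal symbol of this operator records the integrals of $A$ over half great circles, and Funk's theorem then gives $dA=0$. The role of time $\pi$ and of these integrals in scattering matrices is known from \cite{MZ,Yaf}.

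\subsection{Applications}
\subsection*{Application 1: Transference.}
Theorem \ref{T1} and \eqref{intertwine} give the following.
\begin{corollary}\label{C1}
Let $1<p,q<\infty$, $\frac dp<d-\sigma$ and $\frac dq>\sigma$. For all bounded Borel functions $F$,
\[
\|F(H)\|_{L^p\to L^q}\lesssim\|F(-\Delta)\|_{L^p\to L^q}.
\]
\end{corollary}
For these exponents, $H$ thus inherits the uniform resolvent, Bochner--Riesz and spectral multiplier estimates of $-\Delta$.

\subsection*{Application 2: Dispersive estimates.}
\begin{corollary}
Let $\frac12\le\frac1p<\min\{1,\frac{d-\sigma}d\}$ and $s=(d+1)(\frac1p-\frac12)$. For $t\ne0$,
\[
\|e^{-itH}f\|_{p'}\lesssim|t|^{-d(\frac1p-\frac12)}\|f\|_p,\qquad
\|e^{it\sqrt H}f\|_{p'}\lesssim|t|^{-(d-1)(\frac1p-\frac12)}\|f\|_{\dot W^{s,p}} .
\]
\end{corollary}
\begin{proof}
Both estimates are classical for $H_0$. The first transfers by Corollary \ref{C1}. For the second, $W_+$ is bounded on $L^{p'}$, and $W_+^*$ is bounded on $\dot W^{s,p}$ because $0<\frac dp-s\le\frac d2<d-\sigma$.
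\end{proof}
See \cite{FFFP,JZ} for decay and Strichartz estimates for $H$ obtained directly from the propagator.

\medskip
Section \ref{s2} collects the tools on the sphere, and Section \ref{s3} computes $W_\pm$. Sections \ref{s4}, \ref{s5} and \ref{s6} contain the $L^p$, Sobolev and endpoint arguments. Two technical lemmas are proved in the appendices.

We write $\jp u=(1+|u|^2)^{1/2}$ and $D_t=-i\partial_t$. Inner products are linear in the first variable. The cylinder $\R\times\Sp$ carries the measure $dt\,d\omega$.

\section{Preliminaries}\label{s2}

\subsection{A quotient of Gamma functions}
For real $z$ and complex $\zeta$ put
\begin{equation}\label{E}
E(z,\zeta)=e^{i\pi z/2}\,2^{-i\zeta}\,\frac{\Gamma\big(\frac{z+1-i\zeta}2\big)}{\Gamma\big(\frac{z+1+i\zeta}2\big)} .
\end{equation}
Then $\overline{E(z,\zeta)}=E(z,\bar\zeta)^{-1}$. For $z\ge0$, the poles and zeros of $E(z,\cdot)$ are simple and are as follows:
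\begin{equation}\label{poles}
\text{poles at }-i(z+1+2k),\qquad\text{zeros at }i(z+1+2k),\qquad k=0,1,2,\dots.
\end{equation}
The functional equation of $\Gamma$ gives
\begin{equation}\label{Q}
E(z,\zeta)=Q_K(z,\zeta)E(z+2K,\zeta),\qquad Q_K(z,\zeta)=\prod_{k=0}^{K-1}\frac{i\zeta+z+1+2k}{i\zeta-z-1-2k},
\end{equation}
and $Q_K(z,\zeta)^{-1}=Q_K(z,-\zeta)$. Stirling's formula shows that $E(z,\zeta)^{\pm1}$ grows at most polynomially as $z\to\infty$. It also shows that, for real $\tau$,
\begin{equation}\label{limits}
\lim_{\tau\to+\infty}\frac{E(z,\tau)}{E(w,\tau)}=1,\qquad \lim_{\tau\to-\infty}\frac{E(z,\tau)}{E(w,\tau)}=e^{i\pi(z-w)} .
\end{equation}

Fix $\chi\in C^\infty(\R)$ with $\chi=1$ on $[0,\infty)$ and $\chi=0$ on $(-\infty,-\frac12]$.

\begin{lemma}\label{gamma}
Let $T>0$ and let $K\ge1+T/2$ be an integer. For $|\Im\zeta|\le T$ and $u,w\in\R$ define
\begin{align*}
G_\zeta^\pm(u,w)&=\chi(w+u)\chi(w)\Big(\frac{E(w+u+2K,\zeta)}{E(w+2K,\zeta)}\Big)^{\pm1},\\
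G^0_\zeta(u,w)&=u^{-1}\big(G^+_\zeta(u,w)-\chi(w+u)\chi(w)\big).
\end{align*}
Each of these functions is smooth, holomorphic in $\zeta$, and satisfies
\[
|\partial_u^j\partial_w^k\partial_\zeta^bG_\zeta(u,w)|\le C\jp u^{N}\jp w^{-k}\jp\zeta^{-b},
\]
where $C$ and $N$ depend only on $j,k,b,T,K$.
\end{lemma}
\begin{proof}See Appendix \ref{appA}.\end{proof}

\subsection{Pseudodifferential operators on the sphere}
Let $\Psi^r$ be the Fr\'echet space of pseudodifferential operators of order $r$ and type $(1,0)$ on $\Sp$. By an \emph{angular operator} we mean $\Lambda=(L_{A,a}+\mu_0^2)^{1/2}$ for some pair $(A,a)$ satisfying \eqref{positive}. It has discrete spectrum, and we denote its spectral projections by $\Pi_z(\Lambda)$. The spectrum of $\mu$ is $\mu_0+\{0,1,2,\dots\}$, and $e^{i\pi\mu}$ is $e^{i\pi\mu_0}$ times the antipodal reflection.

We use the following standard facts; see \cite{Se} and \cite[Chapters VIII, XI, XII]{Ta}. Here $c_{\omega,\xi}$ is the unit speed great circle leaving $\omega$ in the direction $\xi$.
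\begin{enumerate}
\item[(P1)] $\Lambda$ is a classical elliptic operator of order one with principal symbol $|\xi|$. The group $e^{i\theta\Lambda}$ is uniformly bounded on each Sobolev space $H^k(\Sp)$. Comparing squares shows that $\Lambda-\mu\in\Psi^0$ has principal symbol $A\cdot\xi/|\xi|$. Likewise, if $\Lambda_1,\Lambda_2$ have the same $A$, then $\Lambda_1-\Lambda_2\in\Psi^{-1}$ has principal symbol $(a_1-a_2)/(2|\xi|)$.
\item[(P2)] The map $\beta\mapsto\beta(\Lambda)$ is continuous into $\Psi^0$ from the space of smooth functions on $\R$ with the seminorms $\sup_w\jp w^k|\beta^{(k)}(w)|$.
\item[(P3)] (Egorov) The map $(\theta,P)\mapsto e^{i\theta\mu}Pe^{-i\theta\mu}$ is continuous on $\R\times\Psi^r$, and likewise for classical operators. It transports principal symbols by the geodesic flow. It is $2\pi$-periodic in $\theta$, and hence equicontinuous in $P$ for $\theta\in\R$.
\item[(P4)] A bounded subset of $\Psi^{-1}$ is uniformly bounded on $L^1(\Sp)$. A bounded subset of $\Psi^0$ is R-bounded on $L^p(\Sp)$ for $1<p<\infty$, that is,
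$\|(\sum|P_jf_j|^2)^{1/2}\|_p\lesssim\|(\sum|f_j|^2)^{1/2}\|_p$ for all $P_j$ in the set. Indeed, the diagonal operator $(P_j)$ is a Calder\'on--Zygmund operator on $\ell^2$-valued functions.
\end{enumerate}

\begin{lemma}\label{egorov}
Let $\Lambda$ be an angular operator with magnetic potential $A$. Then $R(\theta)=e^{i\theta\Lambda}e^{-i\theta\mu}$ is a continuous family in $\Psi^0$, and each seminorm of $R(\theta)$ grows at most polynomially in $\theta$. Each $R(\theta)$ is classical, with principal symbol
\[
\exp\Big(i\int_0^\theta A\big(\dot c_{\omega,\xi}(\theta')\big)\,d\theta'\Big).
\]
\end{lemma}
\begin{proof}See Appendix \ref{appB}.\end{proof}

\subsection{Double operator integrals}
Fix two angular operators $\Lambda_1,\Lambda_2$.

\begin{lemma}\label{doi}
Let $G\in C^\infty(\R^2)$ satisfy
\begin{equation}\label{Gclass}
|\partial_u^j\partial_w^kG(u,w)|\le C_{jk}\jp u^{N_{jk}}\jp w^{-k}\qquad\text{for all }j,k\ge0.
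\end{equation}
For every $P\in\Psi^r$ there is a unique $G[P]\in\Psi^r$ such that
\begin{equation}\label{matrix}
\Pi_z(\Lambda_1)\,G[P]\,\Pi_w(\Lambda_2)=G(z-w,w)\,\Pi_z(\Lambda_1)P\,\Pi_w(\Lambda_2)\qquad\text{for all }z,w.
\end{equation}
The map $P\mapsto G[P]$ is continuous on $\Psi^r$, with bounds that depend on $G$ only through the numbers $C_{jk},N_{jk}$.
\end{lemma}
\begin{proof}
Uniqueness is clear. Suppose first that $G$ has compact support, so that $G[P]$ has finite rank and smooth kernel. Fix a continuous seminorm $q$ on $\Psi^r$. With $R_j$ as in Lemma \ref{egorov} for $\Lambda_j$, we have
\[
e^{i\theta\Lambda_1}Pe^{-i\theta\Lambda_2}=R_1(\theta)\,\big(e^{i\theta\mu}Pe^{-i\theta\mu}\big)\,R_2(\theta)^* .
\]
By that lemma, (P2) and (P3), there are integers $N,k_0$ and a continuous seminorm $q'$ such that, for all $P,\beta,\theta$,
\begin{equation}\label{tame}
q\big(e^{i\theta\Lambda_1}Pe^{-i\theta\Lambda_2}\beta(\Lambda_2)\big)\le\jp\theta^Nq'(P)\max_{k\le k_0}\sup_w\jp w^k|\beta^{(k)}(w)| .
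\end{equation}
Now choose an integer $n\ge0$ with $2n\ge N_{jk}+2$ for all $j\le N+2$ and $k\le k_0$, and put
\[
\beta_\theta(w)=\frac1{2\pi}\int_\R e^{-i\theta u}(1+u^2)^{-n}G(u,w)\,du .
\]
Integrating by parts $N+2$ times gives $\jp w^k|\beta_\theta^{(k)}(w)|\lesssim\jp\theta^{-N-2}$ for $k\le k_0$.

Let $\delta P=\Lambda_1P-P\Lambda_2$. The map $\delta$ is continuous on $\Psi^r$, because $\Lambda_1$ and $\Lambda_2$ have the same principal symbol. It multiplies $\Pi_z(\Lambda_1)P\Pi_w(\Lambda_2)$ by $z-w$. Checking \eqref{matrix} by Fourier inversion, we obtain
\[
G[P]=\int_\R e^{i\theta\Lambda_1}\big((1+\delta^2)^nP\big)e^{-i\theta\Lambda_2}\beta_\theta(\Lambda_2)\,d\theta .
\]
By \eqref{tame}, $q(G[P])\lesssim q'((1+\delta^2)^nP)$, with a constant independent of the support of $G$.

For general $G$, take $\eta\in C_c^\infty(\R)$ equal to $1$ near $0$. The functions $\eta(u/l)\eta(w/l)G$ satisfy \eqref{Gclass} uniformly in $l\ge1$, so the associated operators are bounded in $\Psi^r$. By the Arzel\`a--Ascoli theorem, a subsequence converges weakly to an element of $\Psi^r$ with the same bounds. This element satisfies \eqref{matrix}.
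\end{proof}

\subsection{Operator-valued multipliers}
\begin{definition}
Let $\M^r$ be the set of meromorphic functions $M:\mathbb C\to\Psi^r$, with poles only on the imaginary axis, such that
\[
\big\{\jp\zeta^b\partial_\zeta^bM(\zeta):\ |\Re\zeta|\ge1,\ |\Im\zeta|\le T\big\}
\]
is bounded in $\Psi^r$ for all $b\ge0$ and $T>0$.
\end{definition}
We have $\M^r\M^{r'}\subset\M^{r+r'}$, and $\M^r$ is invariant under imaginary translations of $\zeta$.

\begin{lemma}\label{mult}
Let $\gamma\in\R$, and let $M\in\M^0$ have no pole at $i\gamma$.
\begin{enumerate}
\item For $1<p<\infty$, $M(D_t+i\gamma)$ is bounded on $L^p(\R\times\Sp)$. If $C_p$ is its norm, then $|\langle M(i\gamma)\phi,\phi'\rangle|\le C_p\|\phi\|_p\|\phi'\|_{p'}$ for $\phi,\phi'\in C^\infty(\Sp)$.
\item If $M\in\M^{-1}$, then $M(D_t+i\gamma)$ has weak type $(1,1)$ on $\R\times\Sp$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may take $\gamma=0$.

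(1) Weis's theorem \cite[Theorem 3.4]{Weis} states that, for a UMD space $X$, a $C^1$ operator-valued function $M$ is a Fourier multiplier on $L^p(\R;X)$ if $\{M(\tau)\}$ and $\{\tau M'(\tau)\}$ are R-bounded. By (P4) it applies with $X=L^p(\Sp)$. For the second assertion, $\langle M(\tau)\phi,\phi'\rangle$ is a continuous scalar multiplier of $L^p(\R)$ of norm at most $C_p\|\phi\|_p\|\phi'\|_{p'}$. It is therefore pointwise bounded by this number.

(2) We use the decomposition into elementary symbols of Coifman and Meyer \cite{CM}. Put $\|c\|_*=\sup_\tau(|c|+\jp\tau|c'|)$. We claim that
\begin{equation}\label{tensor}
M(\tau)=\sum_\iota c_\iota(\tau)T_\iota,\qquad \sup_\iota\|T_\iota\|_{L^1(\Sp)\to L^1(\Sp)}<\infty,\qquad\sum_\iota\|c_\iota\|_*^{1/2}<\infty .
\end{equation}
By a partition of unity, $M(\tau)$ is a finite sum of terms of two kinds. Terms of the first kind have smooth kernels supported in a product of charts. For them \eqref{tensor} follows by expanding the kernel in a Fourier series.

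Terms of the second kind have the form $\eta_1(y)\rho(\tau;y,D_y)\eta_2$ in one chart, with cutoffs $\eta_1,\eta_2$. Here $\rho$ and $\jp\tau\partial_\tau\rho$ are uniformly symbols of order $-1$, compactly supported in $y$. Split $\rho$ into dyadic pieces $|\xi|\sim2^j$, $j\ge1$, and a piece with $|\xi|\lesssim1$, labelled $j=0$. Expand the $j$th piece in a Fourier series in $(y,2^{-j}\xi)$. The coefficients satisfy $\|c_{jkl}\|_*\lesssim_N2^{-j}(1+|k|+|l|)^{-N}$ for every $N$. The corresponding operators are
\[
\eta_1(y)\,e^{ik\cdot y}e^{il\cdot2^{-j}D_y}\eta_3(2^{-j}D_y)\,\eta_2,
\]
with $k,l$ in a fixed lattice and a fixed $\eta_3\in C_c^\infty$. They are uniformly bounded on $L^1$, which proves \eqref{tensor}.

Apply first $T_\iota$, and then the one-dimensional Mikhlin theorem for each fixed $\omega$. This gives
\[
|\{|c_\iota(D_t)T_\iota F|>\lambda\}|\lesssim\lambda^{-1}\|c_\iota\|_*\|F\|_1 .
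\]
Let $\Sigma=\sum_\iota\|c_\iota\|_*^{1/2}$. Using the last bound at the heights $\lambda\|c_\iota\|_*^{1/2}/\Sigma$ and summing, we obtain $|\{|M(D_t)F|>\lambda\}|\lesssim\lambda^{-1}\Sigma^2\|F\|_1$.
\end{proof}

\section{Construction of the wave operators}\label{s3}

\subsection{Hankel transforms}
For $z\ge0$, the Hankel transform
\[
\hk_zu(\rho)=\int_0^\infty(r\rho)^{-\mu_0}J_z(r\rho)u(r)r^{d-1}\,dr
\]
is a unitary involution of $L^2(\R_+,r^{d-1}dr)$. It diagonalizes the Friedrichs extension $h_z$ of $-\partial_r^2-\frac{d-1}r\partial_r+\frac{z^2-\mu_0^2}{r^2}$. By \cite{BDG} or \cite[Theorem 4.10]{DR},
\begin{equation}\label{scalar}
\slim_{t\to\pm\infty}e^{ith_z}e^{-ith_w}=e^{\pm i\pi(z-w)/2}\hk_z\hk_w\qquad(z,w\ge0).
\end{equation}
For an angular operator $\Lambda$, define the unitary operator
\[
\F_\Lambda=\sum_ze^{-i\pi z/2}\hk_z\otimes\Pi_z(\Lambda)
\]
on $L^2(\R^d)$. Then $\F_\mu$ is $e^{-i\pi\mu_0/2}$ times the unitary Fourier transform. For $d=2$, the next formula and its proof are in \cite{DGZ}.

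\begin{prop}\label{exist}
The wave operators exist and are unitary, and $W_+=\F_\nu^*\F_\mu$.
\end{prop}
\begin{proof}
We have $H=\bigoplus_zh_z\otimes\Pi_z(\nu)$, and similarly for $H_0$. If $\mu Y=wY$, then
\[
e^{itH}e^{-itH_0}(u\otimes Y)=\sum_z(e^{ith_z}e^{-ith_w}u)\otimes\Pi_z(\nu)Y .
\]
The terms are orthogonal and their norms do not depend on $t$, so \eqref{scalar} may be applied termwise. Finite sums of such products are dense. This proves existence and the formula for $W_+$. The formula for $W_-$ is the same with conjugate phases.
\end{proof}

Complex conjugation turns $W_-$ for $(A,a)$ into $W_+$ for $(-A,a)$, and it preserves the spectrum of $\nu$. So from now on we consider only $W=W_+$.

If $A=-i\bar g\nabla_\Sp g$ and $a=0$, then $\nu=\bar g\mu g$ and $\F_\nu=\bar g\F_\mu g$. In this case
\begin{equation}\label{gauge}
W=\bar g(x/|x|)\,g(D/|D|).
\end{equation}

\begin{remark}
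For $A=0$ and constant $a$, the operator estimated in \cite{MSZ} is $e^{-i\pi(\nu-\mu)/2}W$. The extra factor and its inverse lie in $I+\Psi^{-1}$, act only in $\omega$, and commute with $W$ and $|D|$. Our theorems therefore hold for that operator too.
\end{remark}

\subsection{The Mellin representation}
For $\kappa\in\R$ let $U_\kappa f(t,\omega)=e^{\kappa t}f(e^t\omega)$. Then
\begin{equation}\label{isom}
\|U_{d/p+\alpha}f\|_{L^p(\R\times\Sp)}=\||x|^\alpha f\|_{L^p(\R^d)} .
\end{equation}
Define $\tilde f(\zeta)=\int e^{-i\zeta t}U_{d/2}f(t,\cdot)\,dt$. Thus $\tilde f(\tau+i\gamma)$ is the Fourier transform in $t$ of $U_{d/2+\gamma}f$.

The classical formula $\int_0^\infty y^{-i\tau}J_z(y)\,dy=e^{-i\pi z/2}E(z,\tau)$ gives, as in \cite{BDG},
\begin{equation}\label{mellinF}
\widetilde{\F_\Lambda^*f}(\tau)=E(\Lambda,\tau)\tilde f(-\tau),\qquad\tau\in\R .
\end{equation}
Consequently
\begin{equation}\label{m}
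\widetilde{Wf}(\tau)=m(\tau)\tilde f(\tau),\qquad m(\zeta):=E(\nu,\zeta)E(\mu,\zeta)^{-1}.
\end{equation}
The multiplier of $W^*$ is $m^{-1}$.

If $M\in\M^0$ has no pole at $0$, define $T_M$ on $L^2(\R^d)$ by $\widetilde{T_Mf}(\tau)=M(\tau)\tilde f(\tau)$. Let $f\in C_c^\infty(\R^d\setminus\{0\})$. Then $\tilde f$ is entire and decreases rapidly on horizontal strips. So if $M$ has no pole on the segment $[0,i\gamma]$, Cauchy's theorem gives
\begin{equation}\label{shift}
U_{d/2+\gamma}T_Mf=M(D_t+i\gamma)\,U_{d/2+\gamma}f .
\end{equation}

\section{Proof of the $L^p$-boundedness}\label{s4}

\subsection{The multiplier is pseudodifferential}
The next proposition is the central step of the paper. The products in it are defined on $C^\infty(\Sp)$, since $E(z,\zeta)^{\pm1}$ grows polynomially in $z$.

\begin{prop}\label{key}
Let $\Lambda_1,\Lambda_2$ be angular operators.
\begin{enumerate}
\item If $P\in\M^0$, then $E(\Lambda_1,\zeta)^{\pm1}P(\zeta)E(\Lambda_2,\zeta)^{\mp1}\in\M^0$. Its poles are among those of the three factors.
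\item If $\Lambda_1$ and $\Lambda_2$ have the same magnetic potential, then
\[
E(\Lambda_1,\zeta)E(\Lambda_2,\zeta)^{-1}-I\in\M^{-1}.
\]
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: the rational factors.} Let $\Lambda$ be an angular operator and $c>0$. The resolvent $X(\zeta)=(i\zeta-\Lambda-c)^{-1}$ is meromorphic with values in $\Psi^0$. For $|\Re\zeta|\ge1$, $|\Im\zeta|\le T$ and real $z$, we have $|i\zeta-z-c|\simeq1+|z|+|\zeta|$. By (P2), both $X$ and $\zeta X$ belong to $\M^0$.

Each factor of $Q_K(\Lambda,\zeta)$ has the form $-I+2i\zeta X(\zeta)$. Hence $Q_K(\Lambda,\pm\zeta)\in\M^0$. If $\Lambda_1-\Lambda_2\in\Psi^{-1}$, the resolvent identity $X_1-X_2=X_1(\Lambda_1-\Lambda_2)X_2$ gives
\begin{equation}\label{Qdiff}
Q_K(\Lambda_1,\zeta)-Q_K(\Lambda_2,\zeta)\in\M^{-1}.
\end{equation}

\emph{Step 2: proof of (1).} Fix $T$, and take $K$ and $G_\zeta^\pm$ from Lemma \ref{gamma}. By \eqref{Q} and \eqref{matrix}, for $|\Im\zeta|\le T$,
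\begin{equation}\label{factor}
E(\Lambda_1,\zeta)^{\pm1}P(\zeta)E(\Lambda_2,\zeta)^{\mp1}=Q_K(\Lambda_1,\pm\zeta)\;G_\zeta^\pm[P(\zeta)]\;Q_K(\Lambda_2,\mp\zeta).
\end{equation}
The functions $\jp\zeta^b\partial_\zeta^bG_\zeta^\pm$ satisfy \eqref{Gclass} uniformly in this strip. By Lemma \ref{doi}, the maps $P\mapsto\jp\zeta^b(\partial_\zeta^bG_\zeta^\pm)[P]$ are therefore equicontinuous on $\Psi^0$. Taylor's formula then shows that $G^\pm_\zeta[P(\zeta)]$ is meromorphic, with poles only where $P$ has them. The Leibniz rule gives the bounds in the definition of $\M^0$. As $T$ is arbitrary, (1) follows from Step 1.

\emph{Step 3: proof of (2).} Since $G_\zeta^+-1=uG_\zeta^0$ when $w\ge0$ and $w+u\ge0$, \eqref{matrix} gives
\[
G_\zeta^+[I]=I+G_\zeta^0[\Lambda_1-\Lambda_2].
\]
By (P1) and Lemmas \ref{gamma} and \ref{doi}, the last term satisfies the bounds defining $\M^{-1}$ on the strip. Insert this into \eqref{factor} with $P=I$, and use \eqref{Qdiff} together with $Q_K(\Lambda_2,\zeta)Q_K(\Lambda_2,-\zeta)=I$.
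\end{proof}

In particular $m\in\M^0$. By \eqref{poles}, $m$ is holomorphic in the strip
\begin{equation}\label{strip}
\sigma-\tfrac d2=-\nu_0-1<\Im\zeta<\mu_0+1=\tfrac d2 .
\end{equation}
It has at most a simple pole on each boundary line. The residue there contains a finite rank spectral projection as a factor, so it has a smooth kernel.

\subsection{Sufficiency}
Let $1<p<\infty$ and $\gamma=\frac dp+\alpha-\frac d2$. Condition \eqref{wrange} says exactly that $i\gamma$ lies in the strip \eqref{strip}. The weighted estimate then follows from \eqref{isom}, \eqref{shift} and Lemma \ref{mult}(1).

\subsection{Necessity}\label{nec}
If $\mu Y=wY$ and $\nu\phi=z\phi$, then
\begin{equation}\label{element}
\langle m(\zeta)Y,\phi\rangle=\frac{E(z,\zeta)}{E(w,\zeta)}\langle Y,\phi\rangle .
\end{equation}

Assume (N1). Take $z=\nu_0$, and choose $Y$ with $\langle Y,\phi\rangle\ne0$. By \eqref{poles}, the quotient has a pole at $-i(\nu_0+1)$ unless $\nu_0=w+2k$ for some integer $k\ge0$. That would make $-\sigma$ a nonnegative integer, so the pole is present.

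Assume instead (N2). Take $Y=1$, so that $w=\mu_0$, and choose $\phi$ with $\langle1,\phi\rangle\neq0$. The quotient has a pole at $id/2$ unless $z=\mu_0-2k$, which is excluded.

Now suppose that the weighted estimate holds for a pair $(p_1,\alpha_1)$ that violates the relevant inequality in \eqref{wrange}. By Stein--Weiss interpolation \cite{BL}, it holds uniformly for $(\frac1p,\alpha)$ on the segment from $(\frac12,0)$ to $(\frac1{p_1},\alpha_1)$. Along this segment, $i\gamma$ moves from $0$ to the pole just found, or beyond it. Before it reaches the pole, \eqref{shift} and Lemma \ref{mult}(1) bound $\langle m(i\gamma)Y,\phi\rangle$ uniformly. This is a contradiction, and Theorem \ref{T1}(2) is proved.

Take $\alpha=0$. For $1<p<\infty$, the only restriction in \eqref{wrange} is $\frac dp>\sigma$. It is automatic when $\sigma\le0$, and it is necessary when $\sigma>0$ because (N1) then holds. With duality, this proves Theorem \ref{T1}(1) for $1<p<\infty$. The cases $p=1,\infty$ are treated in Subsection \ref{strong}.

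\section{Proof of the $W^{s,p}$-boundedness}\label{s5}

Let $\mathcal S_0$ be the space of functions whose Fourier transforms lie in $C_c^\infty(\R^d\setminus\{0\})$. It is dense in $L^p$ for $1<p<\infty$. Boundedness of $W$ on $\dot W^{s,p}$ means that
\begin{equation}\label{bilinear}
|\langle W|D|^{-s}f,|D|^sh\rangle|\lesssim\|f\|_p\|h\|_{p'},\qquad f,h\in\mathcal S_0 .
\end{equation}

For $f\in\mathcal S_0$ put $\Phi_f(\zeta)=\widetilde{\F_\mu f}(-\zeta)$. This function is entire with values in $C^\infty(\Sp)$, and it decreases rapidly on horizontal strips. Moreover $\Phi_{|D|^sf}(\zeta)=\Phi_f(\zeta-is)$. By \eqref{mellinF} and analytic continuation,
\begin{equation}\label{Phi}
\widetilde{Wf}(\tau)=E(\nu,\tau)\Phi_f(\tau),\qquad \tilde f(\zeta)=E(\mu,\zeta)\Phi_f(\zeta)\quad\text{for }|\Im\zeta|<\tfrac d2 .
\end{equation}
Let $m^\flat(\zeta)=E(\mu,\zeta)^{-1}E(\nu,\zeta)$. By Proposition \ref{key}, $m^\flat\in\M^0$, and it is holomorphic in the strip \eqref{strip}. Plancherel's theorem gives
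\[
\langle W|D|^{-s}f,|D|^sh\rangle=\frac1{2\pi}\int_\R\big\langle m^\flat(\zeta)\Phi_f(\zeta+is),\Phi_h(\bar\zeta-is)\big\rangle\,d\zeta ,
\]
and the integrand is holomorphic in that strip.

Put $\gamma=\frac dp-\frac d2$, so that $|\gamma|<\frac d2$. Under \eqref{srange} we may move the contour to $\Im\zeta=\gamma-s$. We then use \eqref{Phi} and the identity $(E(\mu,\bar\zeta)^{-1})^*=E(\mu,\zeta)$ to obtain
\begin{equation}\label{Ms}
\begin{aligned}
\langle W|D|^{-s}f,|D|^sh\rangle&=\frac1{2\pi}\int_\R\big\langle M_s(\tau+i\gamma)\tilde f(\tau+i\gamma),\tilde h(\tau-i\gamma)\big\rangle\,d\tau\\
&=\big\langle M_s(D_t+i\gamma)U_{d/p}f,\,U_{d/p'}h\big\rangle,
\end{aligned}
\end{equation}
where
\[
M_s(\zeta)=E(\mu,\zeta)\,m^\flat(\zeta-is)\,E(\mu,\zeta)^{-1}.
\]
A second application of Proposition \ref{key} shows that $M_s\in\M^0$ and that it has no pole at $i\gamma$. Now \eqref{bilinear} follows from Lemma \ref{mult}(1) and \eqref{isom}.

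For necessity, suppose that \eqref{bilinear} holds for a pair $(s_1,p_1)$ that violates the relevant inequality in \eqref{srange}. By complex interpolation \cite{BL}, it holds uniformly for $(s,\frac1p)$ on the segment from $(0,\frac12)$ to $(s_1,\frac1{p_1})$. Along this segment $\gamma$ stays in a compact subset of $(-\frac d2,\frac d2)$. Hence $E(\mu,\pm i\gamma)$ applied to a fixed smooth function stays bounded in $C^\infty(\Sp)$. As long as \eqref{srange} holds, \eqref{Ms} and Lemma \ref{mult}(1) therefore give a uniform bound for
\[
\langle m^\flat(i\gamma-is)\phi,Y\rangle=\big\langle M_s(i\gamma)E(\mu,i\gamma)\phi,\,E(\mu,-i\gamma)Y\big\rangle .
\]
For $\phi,Y$ as in Subsection \ref{nec}, the left side equals $\langle\phi,Y\rangle$ times the quotient in \eqref{element} at $\zeta=i(\gamma-s)$. It blows up at the boundary of the strip, which is a contradiction.

The homogeneous estimate for $W^*$ follows by duality. For $s\ge0$ the inhomogeneous estimates follow from Theorem \ref{T1} and $W^{s,p}=L^p\cap\dot W^{s,p}$. For $s<0$ they follow by duality. This proves Theorem \ref{T2}.\hfill\qedsymbol

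\section{Proof of the endpoint results}\label{s6}

\subsection{Restricted weak type}
Let $\sigma>0$, and write
\[
m(\zeta)=\frac{Z}{\zeta+i(\nu_0+1)}+m_1(\zeta),
\]
where the residue $Z$ has a smooth kernel. Then $m_1\in\M^0$ has no pole on the segment $[-i(\nu_0+1),0]$. Since $\frac d{p_0}-\frac d2=-\nu_0-1$, the operator $T_{m_1}$ is bounded on $L^{p_0}$ by \eqref{shift} and Lemma \ref{mult}(1).

The polar term corresponds to the operator
\[
f\mapsto-ir^{-\sigma}\int_r^\infty Z[f(\rho\,\cdot)](\omega)\,\rho^{\sigma-1}\,d\rho .
\]
Its modulus is at most
\[
C|x|^{-\sigma}\int|y|^{\sigma-d}|f(y)|\,dy\lesssim|x|^{-\sigma}\|f\|_{L^{p_0,1}},
\]
and $|x|^{-\sigma}\in L^{p_0,\infty}$. This proves Theorem \ref{T3}(3) for $W$. The statement for $W^*$ is its dual.

\subsection{Weak type $(1,1)$: sufficiency}
\begin{lemma}\label{weak}
Let $M\in\M^{-1}$. Suppose that on the segment $[0,id/2]$ its only possible pole is a simple one at $id/2$, with a residue $Z$ that has a smooth kernel. Then $T_M$ has weak type $(1,1)$ on $\R^d$.
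\end{lemma}
\begin{proof}
The term $Z/(\zeta-id/2)$ corresponds to the operator
\[
f\mapsto ir^{-d}\int_0^rZ[f(\rho\,\cdot)](\omega)\rho^{d-1}\,d\rho ,
\]
which is $O(|x|^{-d}\|f\|_1)$. So we may assume $Z=0$.

Let $f\in C_c^\infty(\R^d\setminus\{0\})$, $F=U_df$ and $V=M(D_t+id/2)$. By \eqref{shift}, $T_Mf(e^t\omega)=e^{-dt}VF(t,\omega)$. Use a smooth partition of unity to write $F=\sum_{k\in\mathbb Z}F_k$, with $F_k$ supported in $|t-k|\le1$ and $\sum\|F_k\|_1=\|f\|_1$. Then split
\[
VF=\sum_k\mathbf 1_{|t-k|\le2}VF_k+\sum_k\mathbf 1_{|t-k|>2}VF_k .
\]

For $t\ne0$, the convolution kernel of $V$ is
\[
-\frac1{2\pi t^2}\int_\R e^{it\tau}M''(\tau+id/2)\,d\tau .
\]
By (P4), its norm on $L^1(\Sp)$ is $O(t^{-2})$. The second sum therefore has norm $O(\|f\|_1)$ in $L^1(\R\times\Sp)$. By \eqref{isom}, its contribution to $T_Mf$ has norm $O(\|f\|_1)$ in $L^1(\R^d)$.

The first sum has at most five nonzero terms at each point, and $dx\simeq e^{dk}dt\,d\omega$ on the support of the $k$th term. By Lemma \ref{mult}(2), the set in $\R^d$ where its contribution exceeds $\lambda$ has measure at most
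\[
C\sum_ke^{dk}\,|\{|VF_k|>c\lambda e^{dk}\}|\lesssim\lambda^{-1}\sum_k\|F_k\|_1=\lambda^{-1}\|f\|_1 .\qedhere
\]
\end{proof}

Let $A$ be a pure gauge. Let $\nu_A$, $W_A$ and $m_A$ be the objects attached to the pair $(A,0)$. By \eqref{gauge} and the Mikhlin theorem, $W_A$ and $W_A^*$ have weak type $(1,1)$. By Proposition \ref{key}, the functions
\begin{align*}
m-m_A&=\big(E(\nu,\zeta)E(\nu_A,\zeta)^{-1}-I\big)m_A,\\
m^{-1}-m_A^{-1}&=m_A^{-1}\big(E(\nu_A,\zeta)E(\nu,\zeta)^{-1}-I\big)
\end{align*}
belong to $\M^{-1}$.

We locate their poles by applying \eqref{poles} to the left sides. The first function satisfies the hypothesis of Lemma \ref{weak}, because the only pole of $E(\mu,\zeta)^{-1}$ on $[0,id/2]$ is the simple one at $id/2$. The second does too if $\sigma\le0$, because the spectra of $\nu$ and $\nu_A$ then lie in $[\mu_0,\infty)$. This proves sufficiency in Theorem \ref{T3}(1) and (2).

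\subsection{Weak type $(1,1)$: necessity}
Put $S=e^{i\pi\nu}e^{-i\pi\mu}$.

\begin{lemma}\label{blowup}
If $W$ has weak type $(1,1)$, then $S$ is bounded on $L^1(\Sp)$. If $W$ is bounded on $L^1(\R^d)$, then $S=I$. The same statements hold for $W^*$ and $S^*$.
\end{lemma}
\begin{proof}
By \eqref{limits} and \eqref{element}, $m(\tau)$ tends weakly to $I$ as $\tau\to+\infty$ and to $S$ as $\tau\to-\infty$. All these operators are unitary, so the convergence is strong, and so is the convergence of the adjoints.

Take $\phi\in C^\infty(\Sp)$ and $u\in C_c^\infty(\R)$ with $u\ge0$ and $\int u=1$. Define $f_\varepsilon$ by $U_{d/2}f_\varepsilon=\varepsilon^{-1}u(t/\varepsilon)\phi(\omega)$. Then $\|f_\varepsilon\|_1\to\|\phi\|_1$ as $\varepsilon\to0$, and
\[
U_{d/2}Wf_\varepsilon(t,\omega)=\varepsilon^{-1}v_\varepsilon(t/\varepsilon,\omega),\qquad v_\varepsilon=m(D_t/\varepsilon)(u\otimes\phi).
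\]
In $L^2(\R\times\Sp)$ we have
\[
v_\varepsilon\to v=u\otimes\phi+u_-\otimes(S-I)\phi,\qquad u_-=\mathbf 1_{(-\infty,0)}(D_t)u .
\]
Integration by parts gives $u_-(t)=(2\pi it)^{-1}+O(t^{-2})$ as $|t|\to\infty$.

Apply the weak type inequality to $f_\varepsilon$ at height $\lambda/\varepsilon$ and rescale $t$. Fatou's lemma, along a subsequence converging almost everywhere, gives $\lambda|\{|v|>\lambda\}|\le C\|\phi\|_1$. For each $\omega$,
\[
\lambda\,|\{t:|v(t,\omega)|>\lambda\}|\to\pi^{-1}|(S-I)\phi(\omega)|\qquad\text{as }\lambda\to0 .
\]
Hence $\|(S-I)\phi\|_1\le\pi C\|\phi\|_1$.

If $W$ is bounded on $L^1$, the same limit gives $v\in L^1$. Since $u_-$ is not integrable, $(S-I)\phi=0$. The proof for $W^*$ is identical.
\end{proof}

We shall use Funk's theorem \cite{He}: an even continuous function on $\Sp^2$ whose integrals over all great circles vanish is zero.

\begin{lemma}\label{funk}
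If $S$ or $S^*$ is bounded on $L^1(\Sp)$, then $A$ is a pure gauge.
\end{lemma}
\begin{proof}
By Lemma \ref{egorov}, $S$ is a classical operator of order zero. Its principal symbol is $s_0(\omega,\xi)=\exp(i\int A)$, where the integral is over the half great circle $c_{\omega,\xi}([0,\pi])$.

Suppose that $S$ is bounded on $L^1$. Conjugate it by dilations in a chart centred at $\omega$ and pass to the limit. This shows that $s_0(\omega,\cdot)$ is a Fourier multiplier of $L^1(\R^{d-1})$. Such a multiplier is continuous, and this one is homogeneous of degree zero. So $s_0$ does not depend on $\xi$. The same conclusion holds if $S^*$ is bounded.

If $d=2$, comparing the two half circles gives $\oint A\in2\pi\mathbb Z$, as required.

Let $d\ge3$. The set of directions at $\omega$ is connected, so $\int A$ has the same value on all half great circles from $\omega$ to $-\omega$. Fix a great $2$-sphere, and on it write $dA=B\,d\mathrm{vol}$. By Stokes's theorem, $B$ has integral zero over every lune. Differentiating with respect to the opening angle, we find that for every unit speed great circle $c$ of this $2$-sphere,
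\[
h(y):=\int_0^\pi B(c(y+\theta))\sin\theta\,d\theta=0\qquad\text{for all }y .
\]
Since $h''(y)+h(y)=B(c(y))+B(c(y+\pi))$, the function $B$ is odd. Also
\[
0=h(y)-h(y+\pi)=\int_0^{2\pi}B(c(\theta))\sin(\theta-y)\,d\theta\qquad\text{for all }y,
\]
so $\int_0^{2\pi}B(c(\theta))\,c(\theta)\,d\theta=0$. Thus each of the even functions $\omega_jB(\omega)$ has vanishing integrals over great circles. By Funk's theorem, $B=0$.

Every tangent $2$-plane of $\Sp$ is tangent to a great $2$-sphere, so $dA=0$. Since $\Sp$ is simply connected, $A$ is exact.
\end{proof}

By Lemmas \ref{blowup} and \ref{funk}, weak type $(1,1)$ of $W$ or of $W^*$ forces $A$ to be a pure gauge. If $W^*$ has weak type $(1,1)$, then by interpolation it is bounded on $L^p$ for all $1<p\le2$. Subsection \ref{nec} then gives $\sigma\le0$. This completes the proof of Theorem \ref{T3}.\hfill\qedsymbol

\subsection{Failure on $L^1$ and $L^\infty$}\label{strong}
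By duality, it suffices to show that $A=0$ and $a=0$ if $W$ or $W^*$ is bounded on $L^1$. In that case $S=I$ by Lemma \ref{blowup}, and $A=-i\bar g\nabla_\Sp g$ by Lemma \ref{funk}.

We have $\nu=\bar g\nu_ag$, where $\nu_a$ is the angular operator of $(0,a)$. Put $R(\theta)=e^{i\theta\nu_a}e^{-i\theta\mu}$ and $\check g(\omega)=g(-\omega)$. Then $I=S=\bar gR(\pi)\check g$, so $R(\pi)$ is a multiplication operator. Its principal symbol is $1$, and hence $R(\pi)=I$. Therefore
\[
0=R(\pi)-I=i\int_0^\pi R(\theta)\,e^{i\theta\mu}(\nu_a-\mu)e^{-i\theta\mu}\,d\theta .
\]
The right side is a classical operator of order $-1$. By (P1) and (P3), the vanishing of its principal symbol means that $\int_0^\pi a(c(\theta))\,d\theta=0$ for every unit speed great circle $c$. Differentiating along $c$ shows that $a$ is even.

If $d\ge3$, Funk's theorem on each great $2$-sphere gives $a=0$. If $d=2$, then $\langle L_{0,a}1,1\rangle=\int a=0$. Since $L_{0,a}\ge0$, this gives $a=L_{0,a}1=0$.

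Thus $W$ is given by \eqref{gauge}, and $g(\xi/|\xi|)$ or its conjugate is a Fourier multiplier of $L^1(\R^d)$. Continuity at $\xi=0$ forces $g$ to be constant, so $A=0$. This completes the proof of Theorem \ref{T1}.\hfill\qedsymbol

\appendix
\section{Proof of Lemma \ref{gamma}}\label{appA}

For $y\ge-1$ and $|\Im\zeta|\le T$ put
\[
Z_\pm=\tfrac12(y+2K+1\pm i\zeta),\qquad \rho=2+y+|\Re\zeta| .
\]
Then $\Re Z_\pm\ge1$, $|Z_\pm|\simeq\rho$ and $|\overline{Z_-}-Z_+|\le T$. With $\psi=\Gamma'/\Gamma$, set
\[
h(y,\zeta):=\partial_y\log E(y+2K,\zeta)=\tfrac12\big(i\pi+\psi(Z_-)-\psi(Z_+)\big).
\]
For $\Re Z\ge1$ we have $\psi(Z)=\log Z+O(|Z|^{-1})$ and $\psi^{(j)}(Z)=O(|Z|^{-j})$ for $j\ge1$. Also $\Re\psi(Z_-)=\Re\psi(\overline{Z_-})$. Hence
\begin{equation}\label{h}
|\Re h|\lesssim\rho^{-1},\qquad|\partial_y^j\partial_\zeta^bh|\lesssim\rho^{-j-b}\quad(j,b\ge0).
\end{equation}

For $w\ge-1$ and $w+u\ge-1$, the quotient in the definition of $G^\pm_\zeta$ equals $e^{\varphi}$, where
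\[
\varphi(u,w,\zeta)=\int_w^{w+u}h(y,\zeta)\,dy=u\int_0^1h(w+tu,\zeta)\,dt .
\]
For $y$ between $w$ and $w+u$, the ratio $(2+y)/(2+w)$ lies between $(1+|u|)^{-1}$ and $1+|u|$. So \eqref{h} gives
\[
|\Re\varphi|\lesssim\log(1+|u|),\qquad|\partial_u^j\partial_w^k\partial_\zeta^b\varphi|\lesssim\jp u^{k+1}\jp w^{-k}\jp\zeta^{-b}.
\]
By the chain rule, $e^{\pm\varphi}$ satisfies the asserted estimates. So does
\[
u^{-1}(e^\varphi-1)=\int_0^1(\partial_ue^\varphi)(tu,w,\zeta)\,dt .
\]
Finally, $\jp w\lesssim\jp u$ on the support of any derivative of $\chi(w)$ or of $\chi(w+u)$. The cutoffs therefore preserve the estimates.\hfill\qedsymbol

\section{Proof of Lemma \ref{egorov}}\label{appB}

Let $B(\theta)=e^{i\theta\mu}(\Lambda-\mu)e^{-i\theta\mu}$. By (P1) and (P3), this is a continuous periodic family of self-adjoint classical operators of order zero. Its principal symbol $b(\theta)=A(\dot c_{\omega,\xi}(\theta))$ is real. On $C^\infty(\Sp)$ we have
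\[
R'=iRB,\qquad (R^*)'=-iBR^*,\qquad R(0)=I .
\]
By (P1), $R$ and $R^*$ are uniformly bounded on each $H^k(\Sp)$. By the equations above, they are also norm continuous there.

Call a continuous family of classical symbols or operators \emph{tempered} if each of its seminorms grows at most polynomially in $\theta$. Fix a quantization $\operatorname{Op}$ of homogeneous symbols. Since $b$ is real and periodic, both $r_0=\exp(i\int_0^\theta b)$ and $r_0^{-1}$ are tempered.

We construct tempered families $R_N$ with $R_N(0)=I$ such that
\[
Z_N:=R_N'-iR_NB\quad\text{is tempered of order }-N .
\]
Start with $R_1=I+\operatorname{Op}(r_0-1)$. Given $R_N$, let $z_N$ be the principal symbol of $Z_N$, and put
\[
r_N(\theta)=-r_0(\theta)\int_0^\theta r_0^{-1}z_N\,d\theta',\qquad R_{N+1}=R_N+\operatorname{Op}(r_N).
\]
Then $r_N$ is tempered and $r_N'-ir_Nb=-z_N$. So $Z_{N+1}$ is tempered of order $-N-1$.

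Since $(R_NR^*)'=Z_NR^*$, we have
\[
R_N(\theta)-R(\theta)=\int_0^\theta Z_N(\theta')R(\theta')^*R(\theta)\,d\theta' .
\]
As an operator from $H^{-N/2}$ to $H^{N/2}$, the right side is continuous in $\theta$ and grows at most polynomially. For any $k$, this operator norm controls the $C^k$ norm of the kernel once $N$ is large. It therefore controls any given seminorm of $\Psi^r$, for any $r$, once $N$ is large. Thus $R(\theta)$ is a continuous, polynomially bounded family in $\Psi^0$. Each $R(\theta)$ is classical, with expansion $\sum_{j\ge0}\operatorname{Op}(r_j)$ and principal symbol $r_0$.\hfill\qedsymbol

\begin{thebibliography}{99}
\bibitem{BS} M. Beceanu and W. Schlag, \emph{Structure formulas for wave operators}, Amer. J. Math. 142 (2020), 751--807.
\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces}, Springer, 1976.
\bibitem{BiS} M. Sh. Birman and M. Solomyak, \emph{Double operator integrals in a Hilbert space}, Integral Equations Operator Theory 47 (2003), 131--168.
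\bibitem{BDG} L. Bruneau, J. Derezi\'nski and V. Georgescu, \emph{Homogeneous Schr\"odinger operators on half-line}, Ann. Henri Poincar\'e 12 (2011), 547--590.
\bibitem{CMY} H. Cheng, C. Miao and X. Yao, \emph{Endpoint mapping properties of wave operators for Schr\"odinger operators in dimensions $n\ge3$}, arXiv:2610.00869.
\bibitem{CM} R. Coifman and Y. Meyer, \emph{Au del\`a des op\'erateurs pseudo-diff\'erentiels}, Ast\'erisque 57 (1978).
\bibitem{DGZ} P. D'Ancona, X. Gao and J. Zhang, \emph{$L^p$ bounds for wave operators with critical electromagnetic potentials}, arXiv:2609.07464.
\bibitem{DR} J. Derezi\'nski and S. Richard, \emph{On Schr\"odinger operators with inverse square potentials on the half-line}, Ann. Henri Poincar\'e 18 (2017), 869--928.
\bibitem{FFFP} L. Fanelli, V. Felli, M. A. Fontelos and A. Primo, \emph{Time decay of scaling critical electromagnetic Schr\"odinger flows}, Comm. Math. Phys. 324 (2013), 1033--1067.
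\bibitem{FSWZZ} L. Fanelli, X. Su, Y. Wang, J. Zhang and J. Zheng, \emph{Intertwining operators beyond the Stark effect}, arXiv:2412.04406.
\bibitem{He} S. Helgason, \emph{Integral Geometry and Radon Transforms}, Springer, 2011.
\bibitem{JZ} Q. Jia and J. Zhang, \emph{Strichartz estimates for the Schr\"odinger equation in high dimensional critical electromagnetic fields}, arXiv:2412.02296; \emph{Decay and Strichartz estimates for critical electromagnetic wave equations on conic manifolds}, arXiv:2506.09635.
\bibitem{MZ} R. Melrose and M. Zworski, \emph{Scattering metrics and geodesic flow at infinity}, Invent. Math. 124 (1996), 389--436.
\bibitem{MSZ} C. Miao, X. Su and J. Zheng, \emph{The $W^{s,p}$-boundedness of stationary wave operators for the Schr\"odinger operator with inverse-square potential}, Trans. Amer. Math. Soc. 376 (2023), 1739--1797; arXiv:2110.01969.
\bibitem{Ri} S. Richard, \emph{New formulae for the Aharonov--Bohm wave operators}, arXiv:0811.3963.
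\bibitem{Se} R. T. Seeley, \emph{Complex powers of an elliptic operator}, Proc. Sympos. Pure Math. 10 (1967), 288--307.
\bibitem{Stempak} K. Stempak, \emph{On connections between Hankel, Laguerre and Jacobi transplantations}, Tohoku Math. J. 54 (2002), 471--493.
\bibitem{Ta} M. E. Taylor, \emph{Pseudodifferential Operators}, Princeton Univ. Press, 1981.
\bibitem{We} A. Weinstein, \emph{Asymptotics of eigenvalue clusters for the Laplacian plus a potential}, Duke Math. J. 44 (1977), 883--892.
\bibitem{Weis} L. Weis, \emph{Operator-valued Fourier multiplier theorems and maximal $L_p$-regularity}, Math. Ann. 319 (2001), 735--758.
\bibitem{Yaf} D. R. Yafaev, \emph{Scattering by magnetic fields}, St. Petersburg Math. J. 17 (2006), 875--895.
\bibitem{Ya} K. Yajima, \emph{The $W^{k,p}$-continuity of wave operators for Schr\"odinger operators}, J. Math. Soc. Japan 47 (1995), 551--581.
\end{thebibliography}
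\end{document}
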